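\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,mathrsfs,hyperref}

\newcommand\Vp{\varpi}
\newcommand\vp{\varphi}
\newcommand\ep{\varepsilon}
\newcommand\oo{\mathfrak{o}}
\newcommand\p{\mathfrak{p}}
\newcommand\cf{\mathfrak{c}}
\newcommand\tf{\mathfrak{t}}
\newcommand\Zf{\mathfrak{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\K{\mathbb{K}}
\newcommand\Oc{\mathcal{O}}
\newcommand\Hc{\mathcal{H}}
\newcommand\Ec{\mathcal{E}}
\newcommand\Fc{\mathcal{F}}
\newcommand\Nc{\mathcal{N}}
\newcommand\Ss{\mathscr{S}}
\newcommand\Jb{\mathbf{J}}
\newcommand\xb{\mathbf{x}}
\newcommand\yb{\mathbf{y}}
\newcommand\tb{\mathbf{t}}
\newcommand\ac{\acute}
\newcommand\dr{\,\mathrm{d}}
\newcommand\GL{\mathrm{GL}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\diag{\mathrm{diag}}
\newcommand\tr{\mathrm{tr}}
\newcommand\vol{\mathrm{vol}}
\newcommand\Ch{\mathrm{Ch}}

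\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Shalika newforms with ramified character]{Shalika newforms with ramified character for all irreducible representations of GL($n$)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be an irreducible representation of $\GL_{2m}$ over a $p$-adic field, having a Shalika model for a ramified character.
We attach to $\pi$ an order in the matrix algebra whose level is the conductor of $\pi$, and prove that a natural character of its unit group occurs in $\pi$ exactly once.
The resulting Shalika form is nonzero at the identity.
Once it is normalized there, its Friedberg--Jacquet integral is $L(s,\pi)$, its value at an Atkin--Lehner element is the root number, and its values on $\GL_m$ are given by Hall--Littlewood polynomials.
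Neither genericity nor unitarity is assumed.
This is the newform theory asked for by Okazaki; the subgroup that he proposed turns out to be too small for one-dimensionality.
\end{abstract}

\maketitle
\tableofcontents

\section{Main results}\label{sec:main}
Let $F$ be a $p$-adic field with ring of integers $\oo$ and prime ideal $\p=\Vp\oo$ of index $q$.
Write $G_r=\GL_r(F)$ and $K_r=\GL_r(\oo)$, and fix an additive character $\psi$ of $F$ with conductor $\oo$.
Let $n=2m$.
A character $\chi$ of $F^\times$ determines the character
\begin{align*}
\chi_\psi:\begin{bmatrix}a&b\\&a\end{bmatrix}\longmapsto\chi(\det a)\,\psi(\tr(a^{-1}b))
\end{align*}
of the Shalika subgroup $S\subset G_n$.
Let $(\pi,V)$ be an irreducible representation of $G_n$ with a nonzero Shalika functional $\Lambda\in\Hom_S(\pi,\chi_\psi)$.
We identify $v\in V$ with the Shalika form $J_v(g)=\Lambda(\pi(g)v)$.
Let $\cf_\pi$ be the conductor of $\pi$, and $\ep_\pi=\ep(\frac12,\pi,\psi)$ its root number.

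Suppose that $\chi$ is ramified, with conductor $\p^e$, $e\ge1$.
If $\pi$ is generic and $m\ge2$, the newform of Jacquet, Piatetski-Shapiro and Shalika \cite{JPSS} vanishes at $1_n$ in this model.
Okazaki \cite{O} therefore asked for a newform theory adapted to the Shalika model, with the following properties.
\begin{enumerate}[a)]
\item A character of an open compact subgroup has a one-dimensional eigenspace in $V$.
\item A generator of this line is nonzero at $1_n$.
\item Its zeta integral is $L(s,\pi)$, and that of its conjugate is $\ep_\pi L(s,\pi^\vee)$.
\end{enumerate}
He constructed a form satisfying b) and c) for unitary generic $\pi$, under two hypotheses: $\cf_\pi\ge me$, and the nonvanishing of the newform of \cite{JPSS} at a certain point.
He left a) open.
We establish a), b) and c) for every irreducible $\pi$ with a Shalika functional.

For a partition $\lambda=(\lambda_1\ge\cdots\ge\lambda_m\ge0)$, put
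\begin{align*}
t_\lambda=\diag(\Vp^{e+\lambda_m},\ldots,\Vp^{e+\lambda_1}),\qquad
\K(\lambda)=K_n\cap\begin{bmatrix}1_m&\\&t_\lambda\end{bmatrix}K_n\begin{bmatrix}1_m&\\&t_\lambda\end{bmatrix}^{-1}.
\end{align*}
This is the unit group of an intersection of two maximal orders, and we call $me+|\lambda|$ its level.
It carries the character
\begin{align*}
\Omega:\begin{bmatrix}A&B\\C&D\end{bmatrix}\longmapsto\chi(\det D),
\end{align*}
whose eigenspace in $V$ we denote by $\pi(\lambda)$.

For an irreducible representation $\sigma$ of $G_r$, let $\sigma^-$ be its highest Bernstein--Zelevinsky derivative twisted by $|\det|^{1/2}$, and put $\delta(\sigma)=\cf_\sigma-re/2$.
Set $\pi_0=\pi$ and $\pi_i=\pi_{i-1}^-$, the sequence being constant once it reaches $G_0$.
Define
\begin{align*}
\lambda_\pi=\big(\delta(\pi_0)-\delta(\pi_1),\ \ldots,\ \delta(\pi_{m-1})-\delta(\pi_m)\big).
\end{align*}

\begin{thm}\label{thm:main}
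Let $\chi$ be ramified, and let $\pi$ be any irreducible representation of $G_n$ with a nonzero Shalika functional for $\chi$.
\begin{enumerate}[i)]
\item $\lambda_\pi$ is a partition of $\cf_\pi-me$. In particular $\cf_\pi\ge me$.
\item $\pi(\lambda)=0$ if $|\lambda|<|\lambda_\pi|$, or if $|\lambda|=|\lambda_\pi|$ and $\lambda$ is lexicographically larger than $\lambda_\pi$.
\item $\pi(\lambda_\pi)$ is one-dimensional, and is spanned by a Shalika form $\Jb_\pi$ with $\Jb_\pi(1_n)=1$.
\end{enumerate}
\end{thm}

Write $L(s,\pi)=\prod_i(1-\alpha_iq^{-s})^{-1}$ and $\ac g=\diag(g,1_m)$ for $g\in G_m$.
For a partition $\kappa$, let $\ell(\kappa)$ be its length, let $\mathrm n(\kappa)=\sum(i-1)\kappa_i$, and let $Q_\kappa$ be the Hall--Littlewood function of \cite[Ch.~III]{Mac}.

\begin{thm}\label{thm:zeta}
In the situation of Theorem \ref{thm:main}, put $t=t_{\lambda_\pi}$ and $r=\ell(\lambda_\pi)$.
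\begin{enumerate}[i)]
\item With $\vol(K_m)=1$,
\begin{align*}
\int_{G_m}\Jb_\pi(\ac g)|\det g|^{s-\frac12}\dr g=L(s,\pi).
\end{align*}
\item We have $\Jb_\pi\left(\left[\begin{smallmatrix}&1_m\\t&\end{smallmatrix}\right]\right)=\ep_\pi$.
In the Shalika model of $\pi^\vee$ for $\chi^{-1}$,
\begin{align*}
\chi(\det t)\,\Jb_\pi\Big(\begin{bmatrix}&1_m\\-1_m&\end{bmatrix}{}^tg^{-1}\begin{bmatrix}1_m&\\&t^{-1}\end{bmatrix}\Big)=\ep_\pi\,\Jb_{\pi^\vee}(g).
\end{align*}
\item $\Jb_\pi(\ac g)=0$ unless $g$ is integral and its last $r$ rows are linearly independent modulo $\p$.
If $g\in K_m\Vp^\kappa K_m$ has these properties, then
\begin{align*}
\Jb_\pi(\ac g)=\frac{q^{\mathrm n(\kappa)-(m-\frac12)|\kappa|}\,Q_\kappa(\alpha_1,\alpha_2,\ldots;q^{-1})}{\prod_{i=0}^{\ell(\kappa)-1}(1-q^{i+r-m})}.
\end{align*}
\end{enumerate}
\end{thm}

For generic $\pi$ we have $\lambda_\pi=(\cf_\pi-me,0,\ldots,0)$.
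With $l=\cf_\pi-(m-1)e$, the group $\K(\lambda_\pi)$ then consists of the elements of $K_n$ of the shape
\begin{align}
\begin{bmatrix}\oo&\oo&\oo\\ \p^e&\oo&\oo\\ \p^l&\p^{l-e}&\oo\end{bmatrix}
\qquad\text{(blocks of sizes $m$, $m-1$, $1$).}\label{eq:shape}
\end{align}
Okazaki's group has $\p^l$ in place of $\p^{l-e}$.
For that group a) fails: if $m\ge2$, the $\Omega$-eigenspace has dimension at least $e+1$ for every generic $\pi$ as above (Prop.~\ref{prop:Ok}).

The induction behind Theorem \ref{thm:main} rests on the next result.
It shows in particular that the nonvanishing assumption on the bottom of the mirabolic filtration, made in \cite[sec.~3]{O}, always holds.

\begin{thm}\label{thm:mir}
Let $\chi$ be arbitrary, and let $\pi$ be an irreducible representation of $G_n$ with a nonzero Shalika functional for $\chi$.
Then the Shalika forms of $\pi$ are determined by their restrictions to the mirabolic subgroup.
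The highest derivative of $\pi$ has even order, and $\pi^-$ has a nonzero Shalika functional for $\chi$.
\end{thm}

We mention some related work.
The integral in Theorem \ref{thm:zeta} is due to Friedberg and Jacquet \cite{FJ}, who proved that some vector yields $L(s,\pi)$.
Theorems \ref{thm:main} and \ref{thm:zeta} do not treat unramified $\chi$.
In that case the natural line is that of \cite{JPSS} or, for non-generic $\pi$, that of Atobe, Kondo and Yasuda \cite{AKY}, on whose level our $\lambda_\pi$ is modelled.
For unramified $\chi$, Sakellaridis \cite{S} computed the spherical Shalika form, and Grobner and Matringe \cite{GM} proved b) for unitary generic $\pi$.
Barrera Salazar, Dimitrov and Williams \cite{BDW} use a different notion of Shalika new vector, which does not always exist and whose test vector property is a hypothesis there.
Dimitrov and Jorza \cite{DJ} give test vectors at parahoric level.

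The plan is as follows.
Sec.~\ref{sec:pre} collects the results that we quote.
In sec.~\ref{sec:HO}, we prove that above the conductor all vectors fixed by the groups of \cite{AKY} are old.
In sec.~\ref{sec:low}, this is used to lower the level without losing the Shalika functional.
Theorem \ref{thm:mir} is proved in sec.~\ref{sec:PSM}.
Theorem \ref{thm:main} is proved in sec.~\ref{sec:one}; the point is that a vector in $\pi(\lambda_\pi)$ has minimal level for $\pi$ and for $\pi\otimes\chi^{-1}$ at the same time.
Theorem \ref{thm:zeta} is proved in sec.~\ref{sec:ZI}.

{\bf Notation:}
Representations are smooth and complex, and $\chi$ is ramified unless stated otherwise.
We write $\N=\Z_{\ge0}$, $o$ for the valuation of $F$, $\nu=|\det|$, $\sigma\chi=\sigma\otimes(\chi\circ\det)$, and $\times$ for normalized parabolic induction.
For $d\in\Z^r$, put $|d|=\sum d_i$ and $\Vp^d=\diag(\Vp^{d_1},\ldots,\Vp^{d_r})$.
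Further, $\Oc_r=M_r(\oo)$, the $E_{ij}$ are the matrix units, $\Ch$ is a characteristic function and $\Ss$ a Schwartz space.
The mirabolic subgroup is $P_r=G_{r-1}U_r$, with unipotent radical $U_r$.
The trivial representation of $G_0$ has conductor $0$, and the identity map counts as its Shalika functional.

\section{Preparation}\label{sec:pre}
\subsection{Local factors}
Let $\pi$ be an irreducible representation of $G_r$, and put $X=q^{-s}$.
For $\vp\in\Ss(M_r(F))$, let $\hat\vp(x)=\int\vp(y)\psi(\tr(xy))\dr y$ with $\vol(\Oc_r)=1$, and
\begin{align*}
Z(\vp)=\int_{G_r}\vp(g)\pi(g)\nu(g)^{s+\frac{r-1}2}\dr g,\qquad
Z^*(\vp)=\int_{G_r}\hat\vp(g)\pi(g^{-1})\nu(g)^{1-s+\frac{r-1}2}\dr g.
\end{align*}
These are Laurent series in $X$ and in $X^{-1}$ respectively, with operator coefficients.
By \cite{GJ}, the matrix coefficients of the $Z(\vp)$ span $L(s,\pi)\C[X^{\pm1}]$, and
\begin{align}
\frac{Z^*(\vp)}{L(1-s,\pi^\vee)}=\ep_\pi(q^{1/2}X)^{\cf_\pi}\frac{Z(\vp)}{L(s,\pi)}.\label{eq:FE}
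\end{align}
The conductor equals that of the Langlands parameter, so it is additive on irreducible products.
Call a character of $F^\times$ {\it special} if it is unramified or an unramified twist of $\chi$.

\begin{lem}\label{lem:cond}
An irreducible representation $\tau$ of $G_r$ satisfies $\cf_\tau+\cf_{\tau\chi^{-1}}\ge re$.
If equality holds, its cuspidal support consists of special characters, exactly $\cf_\tau/e$ of which are ramified.
\end{lem}
\begin{proof}
A conductor is at least the sum of the conductors in the cuspidal support.
A special character $\rho$ has $\cf_\rho+\cf_{\rho\chi^{-1}}=e$.
Let $\rho$ be any other cuspidal representation, of $G_k$ say.
The parameters of $\rho$ and $\rho\chi^{-1}$ are irreducible and ramified, so each has conductor $k(1+\text{slope})$.
Since $\chi$ has slope $e-1$, one of the two slopes is at least $e-1$.
Thus $\cf_\rho+\cf_{\rho\chi^{-1}}\ge ke+k$.
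\end{proof}

\subsection{Derivatives}
Let $\Phi^\pm$ be the normalized functors of \cite{BZ}.
For a representation $\sigma$ of $G_{r-k}$, inflated to $P_{r-k+1}$, put $\Ec_k(\sigma)=(\Phi^+)^{k-1}\sigma$.
Its restriction to $G_{r-1}$ is $\sigma\times\Pi_{k-1}$, where $\Pi_j$ is the compactly induced Gelfand--Graev representation of $G_j$.
Every $P_r$-module $V$ has a functorial filtration $V=V_1\supset V_2\supset\cdots$ with $V_k/V_{k+1}=\Ec_k(V^{[k]})$, where $V^{[k]}=\nu^{1/2}V^{(k)}$ is the shifted derivative.

Let $(\pi,V)$ be an irreducible representation of $G_r$.
Its derivatives have finite length, and $\pi^\vee$ is isomorphic to $g\mapsto\pi({}^tg^{-1})$.
Let $h$ be the order of the highest derivative, so that $\pi^-=\pi^{[h]}$.
By \cite[6.8, 8.1]{Z}, every nonzero $P_r$-submodule of $V$ contains $V_h$, and $\pi^{(h)}$ is the irreducible representation obtained by shortening every segment of $\pi$.
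By the Leibniz rule it follows that
\begin{align}
\begin{split}
&\text{for $k<h$, the cuspidal support of each constituent of $\pi^{[k]}$}\\
&\text{strictly contains that of $\pi^-$.}
\end{split}\label{eq:supp}
\end{align}
We use two theorems of Chan \cite[Theorems 1.3 and 1.5]{C}.
In the second, his left derivative is rewritten in terms of $\pi^\vee$.

\begin{thm}[Chan]\label{thm:Chan}
Let $\pi$ be an irreducible representation of $G_r$.
\begin{enumerate}[i)]
\item In a Bernstein component of $\pi|_{G_{r-1}}$, any two nonzero submodules have nonzero intersection.
\item If an irreducible $\sigma$ is a quotient of $\pi^{[k]}$, and $\sigma^\vee$ is a quotient of $(\pi^\vee)^{[k]}$, then $k=h$.
\end{enumerate}
\end{thm}

Let $\Zf(G_j)$ be the Bernstein center.
We use freely that it is compatible with induction and Jacquet functors, that induction preserves finite generation, and that finitely generated representations are Noetherian and admissible over the center \cite{B}.
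Each Bernstein component $\Pi_\tf$ of $\Pi_j$ is nonzero and finitely generated \cite{BH}.
For $\tau$ in a dense open subset of $\tf$, with maximal ideal $\mathfrak m_\tau$, every module killed by $\mathfrak m_\tau$ is a sum of copies of $\tau$ \cite{B}.
For these $\tau$, the uniqueness of Whittaker models gives
\begin{align}
\Pi_\tf/\mathfrak m_\tau\Pi_\tf\simeq\tau.\label{eq:fibre}
\end{align}

We also need the Heisenberg description of $\Phi^-$.
Fix an index $p<r$, and let $G'\simeq G_{r-2}$ act on the coordinates other than $p$ and $r$.
For a row $\xi$ and a column $\eta$ indexed by those coordinates, put
\begin{align*}
\xb(\xi)=1+\sum_j\xi_jE_{pj},\qquad \yb(\eta)=1+\sum_j\eta_jE_{jr}.
\end{align*}
They generate, with $\Hc_0=1+FE_{pr}$, a Heisenberg group $\Hc$ with center $\Hc_0$.
Realize $\Phi^\pm$ with the character $u\mapsto\psi(u_{pr})$ of $U_r$.
For a vector $w$ of a $P_r$-module $W$, let $\phi_w(\xi)$ be the image of $\xb(\xi)w$ in $\Phi^-W$.
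By the Stone--von Neumann theorem, $w\mapsto\phi_w$ identifies $W_{\Hc_0,\psi}$ with $\Ss(F^{r-2},\Phi^-W)$, and
\begin{align}
\begin{split}
&\phi_{\xb(\xi')w}(\xi)=\phi_w(\xi+\xi'),\qquad \phi_{\yb(\eta)w}(\xi)=\psi(\xi\eta)\phi_w(\xi),\\
&\phi_{gw}(\xi)=\nu(g)^{1/2}\,g\,\phi_w(\xi g)\qquad(g\in G').
\end{split}\label{eq:Heis}
\end{align}
Thus $W_{\Hc_0,\psi}=\Phi^-W\otimes\omega$, where $\omega$ is the unitarily normalized Schr\"odinger representation of $G'\Hc$.

\subsection{Open compact subgroups}
For lattices $L'\subset L$ in $F^r$, put
\begin{align*}
K(L,L')=\{k\in\GL(L)\mid(k-1)L\subset L'\}.
\end{align*}
The groups of \cite{AKY} are $K(d)=K(\oo^r,\Vp^d\oo^r)$, $d\in\N^r$.
The existence of projective covers gives the following fact.
\begin{align}
\begin{split}
&\text{Two surjections from lattices of the same rank onto a finite}\\
&\text{$\oo$-module differ by an isomorphism of the lattices.}
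\end{split}\label{eq:cover}
\end{align}

For $a,b\in\N$ and $\mu\in\N^b$, put
\begin{align*}
d=(\overbrace{0,\ldots,0}^{a},e+\mu_b,\ldots,e+\mu_1),\quad
d^\flat=(\overbrace{e,\ldots,e}^{a},\mu_b,\ldots,\mu_1),\quad z=\diag(\Vp^e1_a,1_b).
\end{align*}
The group $\K^{a,b}(\mu)=K_{a+b}\cap\Vp^dK_{a+b}\Vp^{-d}$ has the character $\Omega=\chi(\det D)$, where $D$ is the lower right $b\times b$ block.
Denote its eigenspace in a $G_{a+b}$-module $\sigma$ by $\sigma^{a,b}(\mu)$, or by $\sigma(\mu)$ if $a=b$.
Permuting the entries of $\mu$ conjugates the group by a permutation matrix.
We add zeros to $\mu$, or delete them, as the context requires.

\begin{lem}\label{lem:two}
Let $v\in\sigma^{a,b}(\mu)$.
Then $v$ is fixed by $K(d)$, and $\sigma(z)v$ is fixed by $K(d^\flat)$ in the representation $\sigma\chi^{-1}$.
\end{lem}
\begin{proof}
Both $K(d)$ and $z^{-1}K(d^\flat)z$ lie in $\K^{a,b}(\mu)$.
On the first, $D\equiv1\bmod\p^e$, so $\Omega=1$.
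On the second, $A\equiv1$ and $C\equiv0\bmod\p^e$, so $\Omega=\chi\circ\det$.
\end{proof}

\section{Hecke operators}\label{sec:HO}
\subsection{Oldforms}
Let $(\pi,V)$ be an irreducible representation of $G_r$, and $d\in\N^r$.
Put $L=\oo^r$ and $L'=\Vp^dL$, and let $M(d)$ be the monoid $1+\Vp^d\Oc_r$.
When the zero entries of $d$ come first, $(M(d)\cap G_r)/K(d)$ is represented by the upper triangular matrices $\gamma$ with
\begin{align}
\gamma_{ii}=\Vp^{k_i},\quad \gamma_{ij}\in\oo/\p^{k_i}\ (j>i),\quad k_i\ge0,\quad k_i=0\text{ if }d_i>0,\label{eq:reps}
\end{align}
the zero class being represented by $0$.
Define operators $T_k$ on $V^{K(d)}$ by
\begin{align*}
T(X)=\sum_{k\ge0}T_kX^k=\frac{Z(\Ch_{M(d)})}{\vol(K(d))},\qquad
T_k=q^{-\frac{k(r-1)}2}\sum_{o(\det\gamma)=k}\pi(\gamma).
\end{align*}
Each double coset of $K(d)$ in $M(d)\cap G_r$ contains a diagonal matrix, and is therefore stable under the anti-involution $g\mapsto\Vp^d\,{}^tg\,\Vp^{-d}$.
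Hence the $T_k$ commute.

\begin{prop}\label{prop:GJ}
Assume that $V^{K(d)}\ne0$.
\begin{enumerate}[i)]
\item $|d|\ge\cf_\pi$.
\item If $|d|=\cf_\pi$, then $T(X)$ is the scalar $L(s,\pi)$.
\item If $|d|>\cf_\pi$, then $V^{K(d)}$ is generated under the $T_k$ by its subspaces $V^{K(L'',L')}$, where $L'\subset L''\subset L$ and $[L:L'']=q$.
\end{enumerate}
\end{prop}
\noindent
Part i) is in \cite{AKY}, and the use of (\ref{eq:FE}) for i) and ii) follows \cite{KY,AKY}.
For iii) we need a lemma in the spirit of Howe's lattice model \cite[Ch.~5]{MVW}.
Given a lattice $N\subset F^r$ and a homomorphism $\theta:N\to L/L'$, let $\vp_{N,\theta}$ be the characteristic function of the set of $x\in M_r(F)$ that map $N$ into $L$ and induce $\theta$.

\begin{lem}\label{lem:span}
The $\vp_{N,\theta}$ span the left $K(d)$-invariant functions in $\Ss(M_r(F))$.
\end{lem}
\begin{proof}
It is enough to treat the characteristic function of $Y=K(d)x+\Hom(N,L')$.
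Write $\bar x:N\to F^r/L'$ for the map induced by $x$, and put $N_0=N\cap x^{-1}L$.
We claim that
\begin{align*}
Y=\{y\mid N\cap y^{-1}L=N_0,\ \bar y=\bar x\text{ on }N_0\}.
\end{align*}
The inclusion $\subset$ is clear.
For $y$ on the right, $c+\bar x(u)\mapsto c+\bar y(u)$ is a well-defined isomorphism $L/L'+\bar x(N)\to L/L'+\bar y(N)$.
By the Pontryagin dual of (\ref{eq:cover}), it extends to an automorphism of $F^r/L'$, that is, to some $k\in\GL(L')$.
As $k$ is trivial on $L/L'$, it lies in $K(d)$, which proves the claim.
By M\"obius inversion over the lattices $N_0\subset N_1\subset N$, the function $\Ch_Y$ is a combination of the characteristic functions of the sets $\{y\mid yN_1\subset L,\ \bar y=\bar x\text{ on }N_0\}$.
Each of these is a finite sum of functions $\vp_{N_1,\theta}$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:GJ}]
The Fourier transform of $\Ch_{M(d)}$ is
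\begin{align}
q^{-r|d|}\,\psi(\tr\,x)\,\Ch_{\Oc_r\Vp^{-d}}(x).\label{eq:FT}
\end{align}
On its support $o(\det x)\ge-|d|$.
So (\ref{eq:FE}) shows that $T(X)/L(s,\pi)$ is a polynomial in $X$ of degree at most $|d|-\cf_\pi$.
Its constant term is $1$, and i), ii) follow.

Suppose that the submodule in iii) is proper; we shall prove that $|d|=\cf_\pi$.
There is a nonzero $K(d)$-invariant functional $\ell$ on $V$ that kills every $V^{K(L'',L')}$ and satisfies $\ell\,T(X)=E(X)\ell$ for some $E\in1+X\C[[X]]$.
If $\theta$ is not surjective, then $\vp_{N,\theta}$ is left invariant under some $K(L'',L')$, and $\ell Z(\vp_{N,\theta})=0$.
If $\theta$ is surjective, then by (\ref{eq:cover}) it is induced by some $g$ with $gN=L$.
In that case $\vp_{N,\theta}=\Ch_{M(d)g}$, and
\begin{align}
\ell Z(\vp_{N,\theta})=\vol(K(d))\,E(X)\,\nu(g)^{s+\frac{r-1}2}\,\ell\pi(g).\label{eq:ellZ}
\end{align}
The translates of $\ell$ span $\pi^\vee$.
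By Lemma \ref{lem:span}, the zeta integrals of $\pi$ therefore span $E(X)\C[X^{\pm1}]$, and so $E(X)=L(s,\pi)$.

Now take $\vp(x)=\psi(-\tr\,x)\Ch_{\Hom(L',L)}(x)$.
It is a combination of the $\vp_{L',\theta}$, so by (\ref{eq:ellZ}) the series $\ell Z(\vp)/L(s,\pi)$ involves only $X^{-|d|}$.
On the other hand $\hat\vp$ is a nonzero multiple of $\Ch_{M(d)}$, so $\ell Z^*(\vp)/L(1-s,\pi^\vee)$ has a nonzero constant term.
By (\ref{eq:FE}), $|d|=\cf_\pi$.
\end{proof}

\subsection{Induced representations}
The next lemma is a case of the Mackey decomposition in \cite{AKY}.

\begin{lem}\label{lem:Mackey}
Let $\rho$ be an unramified character, $\Sigma$ an irreducible representation of $G_{r-1}$, and $d\in\N^r$ with $|d|=\cf_\Sigma$.
Then $(\rho\times\Sigma)^{K(d)}=0$ unless $d$ has a zero entry.
If $d_1=0$, then $f\mapsto f(1)$ is injective on this space.
\end{lem}
\begin{proof}
Let $f$ be $K(d)$-fixed, with $f(k)\ne0$ for some $k\in K_r$.
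Let $e_1$ be the first basis vector, and let bars denote images in $F^r/Fe_1$.
Every element of $K(\bar L,\overline{kL'})$ lifts to an element of $K(L,kL')$ fixing $e_1$, because $\bar L$ is free.
So this group fixes $f(k)$.
By Prop.~\ref{prop:GJ} i), $\bar L/\overline{kL'}$ has length at least $|d|$, which means that $k^{-1}e_1\in L'$.
Thus $L'$ contains a primitive vector of $L$, and $d$ has a zero entry.
If $d_1=0$, all such vectors lie in $K(d)e_1$, so $f$ is supported on the double coset of $1$.
\end{proof}

\begin{prop}\label{prop:ind}
Let $\sigma$ be an irreducible representation of $G_{2l}$, $l\ge0$, with $\cf_{\sigma\chi^{-1}}=\cf_\sigma$.
Let $\tf$ be a Bernstein component of $G_r$, and let $a+b=2l+r$.
Assume that $(\sigma\times\tau)^{a,b}(\mu)\ne0$ for some representation $\tau$ in $\tf$.
Then $|\mu|\ge\delta(\sigma)$.
If equality holds, then:
\begin{enumerate}[i)]
\item $\tf$ is the class of $a-l$ unramified characters and $b-l$ unramified twists of $\chi$;
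\item $\mu$ has at most $l$ nonzero entries, and $\dim(\sigma\times\tau)^{a,b}(\mu)\le\dim\sigma(\mu)$ for every irreducible $\tau$ in $\tf$. In particular $\sigma(\mu)\ne0$.
\end{enumerate}
\end{prop}
\begin{proof}
The space depends only on $\tau|_{K_r}$, and every $K_r$-type of $\tau$ occurs in an irreducible subquotient.
So we may assume that $\tau$ is irreducible and, after an unramified twist, that $\sigma\times\tau$ is irreducible.
Lemma \ref{lem:two} and Prop.~\ref{prop:GJ} i) give
\begin{align*}
le+\delta(\sigma)+\cf_\tau\le be+|\mu|,\qquad le+\delta(\sigma)+\cf_{\tau\chi^{-1}}\le ae+|\mu|.
\end{align*}
Adding these and using Lemma \ref{lem:cond}, we obtain the inequality and i).

For ii), we may replace $\tau$ by a full principal series, and then twist its characters into general position.
We remove them one at a time.
At each stage we have an irreducible representation $\rho\times\Sigma$ of some $G_{a+b}$, with $\rho$ special.
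Its conductor is $|d|$, and that of its twist by $\chi^{-1}$ is $|d^\flat|$.

If $\rho$ is unramified, then by Lemma \ref{lem:Mackey} the map $f\mapsto f(1)$ embeds $(\rho\times\Sigma)^{a,b}(\mu)$ in $\Sigma^{a-1,b}(\mu)$.
If $\rho\chi^{-1}$ is unramified, apply Lemma \ref{lem:Mackey} to the twist by $\chi^{-1}$ and to $d^\flat$.
It shows that $\mu$ has a zero entry.
Let $w$ be the permutation that moves the corresponding entry of $d^\flat$ to the front.
Then $f\mapsto f(wz)$ embeds $(\rho\times\Sigma)^{a,b}(\mu)$ in a translate of $\Sigma^{a,b-1}(\mu)$.
After $r$ steps we reach $\sigma(\mu)$.
\end{proof}

\section{Lowering the level}\label{sec:low}
Let $\pi$ and $\Lambda$ be as in Theorem \ref{thm:main}.
Put $L_0=\oo^m$ and $L_\lambda=\Vp^{-e}t_\lambda L_0$, so that $L_0/L_\lambda$ has type $\lambda$.
Write $\mu\subset\lambda$ if $\mu_i\le\lambda_i$ for all $i$, and set
\begin{align*}
u(B)=\begin{bmatrix}1_m&B\\&1_m\end{bmatrix},\qquad
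R(\lambda)=\Big\{\begin{bmatrix}A&\\C&1_m\end{bmatrix}\ \Big|\ A\in K_m,\ C\in t_\lambda\Oc_m\Big\}.
\end{align*}

\begin{lem}\label{lem:key}
Let $v\in V$ be fixed by $R(\lambda)$, and suppose that $J_v(\ac g)\ne0$ with $g\in\Oc_m\cap G_m$.
Let $\mu\subset\lambda$ be the type of $(gL_0+L_\lambda)/L_\lambda$.
Then $\Lambda$ is nonzero on $\pi(\mu)$.
\end{lem}
\begin{proof}
Changing $g$ within $gK_m$, we may assume that $gL_0\cap L_\lambda=gL_\mu$.
Then $v'=\pi(\diag(1_m,g^{-1}))v$ is fixed by $R(\mu)$, and $\Lambda(v')\ne0$.
An element $k=\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]$ of $\K(\mu)$ lies in $\left[\begin{smallmatrix}D&B\\&D\end{smallmatrix}\right]R(\mu)$, so $\Lambda(\pi(k)v')=\Omega(k)\Lambda(v')$.
Hence $\Lambda$ has the same value at $v'$ and at its projection to $\pi(\mu)$.
\end{proof}

\begin{prop}\label{prop:low}
If $\Lambda$ is nonzero on $\pi(\lambda)$, then it is nonzero on $\pi(\mu)$ for some $\mu\subset\lambda$ with $|\mu|=\delta(\pi)$.
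\end{prop}
\begin{proof}
Let $\Vp^d=\diag(1_m,t_\lambda)$, so that $L'=L_0\oplus\Vp^eL_\lambda$ and $|d|=me+|\lambda|$.
By Prop.~\ref{prop:GJ} i), $|\lambda|\ge\delta(\pi)$.
It suffices to find a strictly smaller $\mu$ when $|\lambda|>\delta(\pi)$.

Take $v\in\pi(\lambda)$ with $\Lambda(v)\ne0$.
By Prop.~\ref{prop:GJ} iii), $v$ is a sum of vectors $T'w$.
Here $T'$ is a product of operators $T_k$, and $w$ is fixed by $K_N=K(L_0\oplus N,L')$ for a lattice $N\supset\Vp^eL_\lambda$ of index $q$ in $L_0$.
The group $\K(\lambda)$ normalizes $M(d)$, so the projection to $\pi(\lambda)$ commutes with $T'$.

Suppose that $N\not\supset L_\lambda$.
Choose $x\in L_\lambda\setminus N$ and a linear form $\xi:L_0\to\oo$ with $N=\xi^{-1}(\p)$ and $\xi(x)=1$.
Choose a unit $c\in1+\p^{e-1}$ with $\chi(c)\ne1$, and put $D=1+(c-1)x\xi$.
Then $\diag(1_m,D)$ lies in $\K(\lambda)\cap K_N$, and $\det D=c$.
So $w$ projects to zero.

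The groups $K_N$ with $N\supset L_\lambda$ are permuted by $\K(\lambda)$.
We may therefore assume that only these occur, and we take a term with $\Lambda(T'w)\ne0$.
By (\ref{eq:reps}), $J_w(\ac g)\ne0$ for some integral $g$.
As $w$ is fixed by $u(B)$ for all $B\in\Hom(N,L_0)$, we have $\psi(\tr(gB))=1$ for those $B$, that is, $gL_0\subset N$.
Thus $gL_0+L_\lambda\ne L_0$, and Lemma \ref{lem:key} gives a strictly smaller $\mu$.
\end{proof}

\begin{Cor}\label{Cor:exist}
$\Lambda$ is nonzero on $\pi(\mu)$ for some partition $\mu$ of $\delta(\pi)$.
Moreover $\cf_{\pi\chi^{-1}}=\cf_\pi$.
\end{Cor}
\begin{proof}
Take $v$ with $\Lambda(v)\ne0$.
Replacing $v$ by $\int\vp(B)\pi(u(B))v\dr B$ multiplies $J_v(\ac g)$ by $\hat\vp(g)$.
Let $\hat\vp$ be the characteristic function of a small neighbourhood of $1_m$, and then average over $\ac K_m$.
We obtain a vector at which $\Lambda$ is nonzero, and which is fixed by $R(\lambda)$ when all $\lambda_i$ are large.
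Lemma \ref{lem:key} and Prop.~\ref{prop:low} give $\mu$.

By Lemma \ref{lem:two} and Prop.~\ref{prop:GJ} i), $\cf_{\pi\chi^{-1}}\le me+|\mu|=\cf_\pi$.
The opposite inequality follows in the same way, since $\Lambda$ is a Shalika functional on $\pi\chi^{-1}$ for $\chi^{-1}$.
\end{proof}

\section{Pre-Shalika model}\label{sec:PSM}
Following \cite{O}, a {\it pre-Shalika functional} on a $P_n$-module $W$ is an element $\Lambda$ of $\Hom_{S\cap P_n}(W,\chi_\psi)$.
We use (\ref{eq:Heis}) with $p=m$, and split $\xi=(\xi_1,\xi_2)$ and $\eta=(\eta_1,\eta_2)$ into halves.
The group $S'=S\cap G'$ is the Shalika subgroup of $G'\simeq G_{n-2}$.
The functional $\Lambda$ factors through $W_{\Hc_0,\psi}$, and is invariant under $\xb(0,\xi_2)$ and $\yb(\eta_1,0)$.
Hence
\begin{align}
\Lambda(w)=\int_{F^{m-1}}\Lambda'(\phi_w(0,\xi_2))\dr\xi_2\label{eq:Lam'}
\end{align}
for a unique functional $\Lambda'$ on $\Phi^-W$.
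By (\ref{eq:Heis}), $\Lambda'$ lies in $\Hom_{S'}(\Phi^-W,\chi_\psi)$.

\subsection{Lifting of eigenvectors}
In the next proposition, the parity of $k$ and the existence of a Shalika functional on $\sigma$ are due to Matringe \cite{Mat} and Okazaki \cite{O}.
We repeat their two-step reduction in order to follow the eigenvectors.

\begin{prop}\label{prop:lift}
Let $\sigma$ be an irreducible representation of $G_{n-k}$, and $\Lambda$ a nonzero pre-Shalika functional on $W=\Ec_k(\sigma)$.
Then $k$ is even, and $\sigma$ has a nonzero Shalika functional $\Lambda_\sigma$ for $\chi$ with the following property.
If $\Lambda_\sigma$ is nonzero on $\sigma(\mu)$, then
\begin{enumerate}[i)]
\item $\Lambda'$ is nonzero on $(\Phi^-W)^{m-1,m-1}(\mu)$;
\item $\Lambda$ is nonzero at some $U_n(\oo)$-fixed vector of $W^{m,m-1}(\mu)$.
\end{enumerate}
\end{prop}
\begin{proof}
The order of the entries of $\mu$ is immaterial, as we may conjugate by permutation matrices in $S'$.
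If $k=1$, then $\Phi^-W=0$, contradicting (\ref{eq:Lam'}).
So $k\ge2$, and we argue by induction on $k$.

Let $P'=G'U'\subset G_{n-1}$ be the mirabolic subgroup defined by the $m$-th row.
Then $W$ consists of functions $f:G_{n-1}\to\Phi^-W$, compactly supported modulo $P'$, with $f(pg)=\nu(p)^{1/2}pf(g)$, and $\phi_f(\xi)=f(\xb(\xi))$.
For a column $\alpha\in F^{m-1}$, put $u'_\alpha=1+\sum_{j<m}\alpha_jE_{jm}\in U'$.
The element $u'_\alpha\yb(0,\alpha)$ lies in $S\cap P_n$ and fixes $\Lambda$.
Moreover
\begin{align*}
\xb(0,\xi_2)u'_\alpha=s\,u'_\alpha\xb(0,\xi_2),\qquad s=\begin{bmatrix}1&-\alpha\xi_2\\&1\end{bmatrix}\in S'.
\end{align*}
In (\ref{eq:Lam'}), the factor $\chi_\psi(s)$ cancels the factor $\psi(\xi_2\alpha)$ that comes from $\yb(0,\alpha)$.
Therefore $\Lambda'$ is invariant under every $u'_\alpha$.

Put $\K''=\K^{m-1,m-1}(\mu)$.
We first construct an $\Omega$-eigenvector $w'\in\Phi^-W$ of $\K''$, fixed by $U'(\oo)$, with $\Lambda'(w')\ne0$.
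If $k=2$, then $\Phi^-W=\sigma$, and it suffices to take $\Lambda_\sigma=\Lambda'$.

If $k>2$, then $\Phi^-W$ consists of functions $f:G'\to\Ec_{k-2}(\sigma)$, induced from $P_{n-2}$.
The element $u'_\alpha$ multiplies $f(g)$ by $\psi(\sum_{j<m}g_{n-2,j}\alpha_j)$.
So $\Lambda'$ is supported on the closed set $P_{n-2}S'$, and Frobenius reciprocity gives
\begin{align*}
\Lambda'(f)=\int_{(S'\cap P_{n-2})\backslash S'}\chi_\psi(s)^{-1}\Lambda''(f(s))\dr s
\end{align*}
for a nonzero pre-Shalika functional $\Lambda''$ on $\Ec_{k-2}(\sigma)$.
It belongs to the same $\chi$, because the modulus $|\det a|$ of $P_{m-1}\backslash G_{m-1}$ equals $\nu(\diag(a,a))^{1/2}$.
The induction hypothesis gives the parity of $k$, the functional $\Lambda_\sigma$, and a vector $w''$ as in ii) for $\Lambda''$.
Arrange $\mu$ so that the last row of $\K''$ corresponds to a zero entry.
Then $w''$ is an $\Omega$-eigenvector of $\K''\cap P_{n-2}$.
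Let $w'$ be supported on $P_{n-2}\K''$, with $w'(g)=\Omega(g)w''$ for $g\in\K''$.
It is fixed by $U'(\oo)$.
If $D$ is the lower right block of an element of $\K''$, then $\diag(D,D)\in\K''$.
Consequently
\begin{align*}
S'\cap P_{n-2}\K''=(S'\cap P_{n-2})(S'\cap\K'').
\end{align*}
Since $\Omega=\chi_\psi$ on $S'\cap\K''$, the value $\Lambda'(w')$ is a positive multiple of $\Lambda''(w'')$.
This constructs $w'$ and proves i).

Finally put $\K'=\K^{m,m-1}(\mu)$.
Then $w'$ is an $\Omega$-eigenvector of $\K'\cap P'$.
Let $f\in W$ be supported on $P'\K'$, with $f(g)=\Omega(g)w'$ for $g\in\K'$.
It is fixed by $U_n(\oo)$, and $\phi_f(0,\xi_2)=\Ch_{\oo^{m-1}}(\xi_2)w'$.
So $\Lambda(f)\ne0$, which is ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:mir}}
Twisting $\pi$ by a character $\rho$ replaces $\chi$ by $\chi\rho^2$ and does not affect the assertions.
So we may assume that $\chi$ is ramified and that the cuspidal support of $\pi$ contains no special character.
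Call the number of special characters in a Bernstein component its {\it weight}.
(Chan \cite{C} likewise isolates a layer of the filtration by means of cuspidal data foreign to $\pi$.)

Let $I$ be the $P_n$-module of the restrictions $J_v|_{P_n}$, and let $k$ be maximal with $I^{[k]}\ne0$.
Let $\Fc$ be the $G'$-module of the functions $g\mapsto\Lambda'(gw)$, $w\in\Phi^-V$.
We shall read off $k$ from $\Fc$.

The module $\Fc$ is a quotient of $\Phi^-I$, hence of $\Phi^-(V/V_{k+1})$.
The latter is filtered by the representations $\pi^{[j]}\times\Pi_{j-2}$, $2\le j\le k$.
So all weights of $\Fc$ are at most $k-2$.
The part $\Fc_0$ of weight $k-2$ is a quotient of $\pi^{[k]}\times\Pi^{\rm sp}$, where $\Pi^{\rm sp}$ is the sum of the finitely many components of $\Pi_{k-2}$ of weight $k-2$.

We claim that $\Fc_0\ne0$.
The module $I$ contains $\Ec_k(\sigma)$ for some irreducible $\sigma$, and $\Lambda$ is nonzero on every nonzero submodule of $I$.
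By Prop.~\ref{prop:lift} and Cor.~\ref{Cor:exist}, $\Lambda'$ is nonzero on $(\sigma\times\Pi_{k-2})^{m-1,m-1}(\mu)$ for some $\mu$ with $|\mu|=\delta(\sigma)$.
By Prop.~\ref{prop:ind} i), this space lies in weight $k-2$, which proves the claim.
Thus $k-2$ is the largest weight of $\Fc$.

Being finitely generated, $\Fc_0$ has an irreducible quotient.
It is of the form $\sigma_0\times\tau$, where $\sigma_0$ has weight $0$ and $\tau$ is a representation of $G_{k-2}$ of weight $k-2$.
Apply the Jacquet functor of type $(n-k,k-2)$ to the surjection $\pi^{[k]}\times\Pi^{\rm sp}\to\sigma_0\times\tau$, and keep the part whose first factor has weight $0$.
By the geometric lemma, $\sigma_0$ is a quotient of $\pi^{[k]}$.

Now consider the automorphism
\begin{align}
\iota(g)=\begin{bmatrix}&1_m\\-1_m&\end{bmatrix}{}^tg^{-1}\begin{bmatrix}&1_m\\-1_m&\end{bmatrix}^{-1}.\label{eq:iota}
\end{align}
It preserves $S$, $G'$ and $\Hc$, it is trivial on $\Hc_0$, and $\chi_\psi\circ\iota=(\chi^{-1})_\psi$.
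So $\Lambda$ is a Shalika functional for $\chi^{-1}$ on $\pi\circ\iota\simeq\pi^\vee$.
The definition of $\Fc$ involves only $\Lambda$ and the $G'\Hc$-module $V_{\Hc_0,\psi}=\Phi^-V\otimes\omega$, and a Fourier transform gives $\omega\circ\iota\simeq\omega$.
Hence the module attached to $\pi^\vee$ is $\Fc\circ\iota$.
Its largest weight, now counted with respect to $\chi^{-1}$, is again $k-2$, and it has the quotient $\sigma_0^\vee\times\tau^\vee$.
The argument above, applied to $\pi^\vee$, shows that $\sigma_0^\vee$ is a quotient of $(\pi^\vee)^{[k]}$.

By Theorem \ref{thm:Chan} ii), $k=h$.
So the kernel of $V\to I$ does not contain $V_h$, and is therefore zero.
In particular $\Lambda$ is nonzero on $V_h=\Ec_h(\pi^-)$, and Prop.~\ref{prop:lift} gives the remaining assertions.\qed

\section{One-dimensionality}\label{sec:one}
In this section $H=G_{n-1}$, and $(\pi,V)$ is an irreducible representation of $G_n$ whose highest derivative has order $h$.
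For $f\in\Zf(H)$, we write $f(\sigma)$ for its value at the cuspidal support of $\sigma$.

\begin{lem}\label{lem:emb}
There is an $H$-embedding $V\to\pi^-\times\Pi_{h-1}$.
If $f\in\Zf(H)$ and the function $\tau\mapsto f(\pi^-\times\tau)$ is not identically zero on a component $\tf$, then $f$ is injective on $\pi^-\times\Pi_\tf$.
\end{lem}
\begin{proof}
By (\ref{eq:supp}), each nonzero Bernstein component $V'$ of $V|_H$ meets $V_h$ in $\pi^-\times\Pi_\tf$ for a unique $\tf$.
The module $V'$ is finitely generated.
An element $f$ as in the statement is not nilpotent on $V'$, and $\ker f^j\cap f^jV'=0$ for large $j$ because $V'$ is Noetherian.
By Theorem \ref{thm:Chan} i), $f$ is injective on $V'$.

By (\ref{eq:supp}) again, the support of $V'/(V'\cap V_h)$ has smaller dimension than $\tf$.
So some $f$ as above kills this quotient, and embeds $V'$ in $\pi^-\times\Pi_\tf$.
\end{proof}

The next lemma says that a linear relation between two vectors of minimal level cannot depend on an unramified parameter.
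The computation is a form of the reduction of Rankin--Selberg integrals to Godement--Jacquet integrals in \cite{JPSS2}.
Let $\rho_x$ be the unramified character with $\rho_x(\Vp)=x$.

\begin{lem}\label{lem:rigid}
Let $d\in\N^n$ have its zero entries first, with $d_1=0$, $d_n>0$ and $|d|=\cf_\pi$.
Let $\Sigma$ be an irreducible representation of $G_{n-2}$ of conductor $|d|-d_n$.
Let $v_1,v_2\in V^{K(d)}$ and $f_1,f_2\in\Zf(H)$ satisfy $f_1v_1=f_2v_2$.
Assume that, for infinitely many $x$, some $H$-map $V\to\rho_x\times\Sigma$ is nonzero at $v_1$.
Then the Laurent polynomials $f_1(\rho_x\times\Sigma)$ and $f_2(\rho_x\times\Sigma)$ in $x$ are linearly dependent over $\C$.
\end{lem}
\begin{proof}
Use (\ref{eq:Heis}) with $p=1$, and put
\begin{align*}
\tb=\diag(\Vp,1_{n-1}),\qquad \Xi=\p^{-d_2}\times\cdots\times\p^{-d_{n-1}},\qquad \beta(v)=\int_{F^{n-2}}\phi_v(\xi)\dr\xi.
\end{align*}
We first show that there are elements $b_i$ of the group ring $\C[G']$, with $b_0=1$ and $b_i=0$ for $i<0$, such that
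\begin{align}
\beta(\tb^iv)=b_i\,\beta(v)\qquad(i\in\Z,\ v\in V^{K(d)}).\label{eq:rec}
\end{align}
Since $v$ is fixed by $U_n\cap K(d)$, the function $\phi_{\tb^iv}$ is supported in $\Xi$, and is zero for $i<0$.
It is also invariant under translation by $(\p^i)^{n-2}$.
Write a representative (\ref{eq:reps}) with $o(\det\gamma)=k$ as
\begin{align*}
\gamma=u\,g\,\xb(\xi')\,\tb^i,\qquad u\in U_n\cap K(d),\quad g\in G'\cap M(d),\quad \xi'\in(\oo/\p^i)^{n-2}.
\end{align*}
There are $q^k$ choices of $u$, and for $\xi\in\Xi$,
\begin{align*}
\phi_{\gamma v}(\xi)=\nu(g)^{1/2}\,g\,\phi_{\tb^iv}(\xi g+\xi').
\end{align*}
Here $\xi g-\xi\in\oo^{n-2}$, so after summing over $\xi'$ we may replace $\xi g$ by $\xi$.
Integrating over $\Xi$, we find
\begin{align*}
\beta(T_kv)=q^{k-\frac{k(n-1)}2}\sum_{i=0}^kq^{i(n-2)}\sum_{o(\det g)=k-i}\nu(g)^{1/2}\,g\,\beta(\tb^iv).
\end{align*}
The term $i=k$ is a nonzero multiple of $\beta(\tb^kv)$, and $T_k$ is a scalar by Prop.~\ref{prop:GJ} ii).
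So (\ref{eq:rec}) follows by induction.

Let $\bar V$ be the space of coinvariants of $V$ under the $\xb(\xi)$.
It is the Jacquet module of $V|_H$ for $G_1\times G'$, and $\Hc_0$ acts on it.
By (\ref{eq:Heis}), $\beta$ identifies $\bar V_{\Hc_0,\psi}$ with a twist of $\Phi^-V$.
Only finitely many Bernstein components of $\bar V$ concern us, all unramified on $G_1$.
On them $f_j$ acts as a finite sum $\sum_kf_{j,k}\tb^k$ with $f_{j,k}\in\Zf(G')$.
Put
\begin{align*}
w_k=f_{1,k}\bar v_1-f_{2,k}\bar v_2\in\bar V.
\end{align*}
Then $\beta(\tb^iw_k)=b_i\beta(w_k)$, and the relation $\sum_k\tb^kw_k=0$ gives $\sum_kb_{i+k}\beta(w_k)=0$ for all $i$.
If $k$ were maximal with $\beta(w_k)\ne0$, the case $i=-k$ would be a contradiction.
So $\beta(\tb^iw_k)=0$ for all $i$ and $k$.
As $w_k$ is fixed by $\oo^\times\subset G_1$, it dies in the coinvariants for every nontrivial character of $\Hc_0$.
Thus $w_k$ is fixed by $\Hc_0$.

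The $\Hc_0$-fixed vectors of $\bar V$ inject into $\bar V_{\Hc_0}$.
This is a Jacquet module of the $G_n$-representation $\pi$, so it has finite length.
Hence a nonzero polynomial in $\tb$ kills all $w_k$.
Choose a map $V\to\rho_x\times\Sigma$ that is nonzero at $v_1$, with $x$ outside a suitable finite set.
Evaluation at $1$ gives a map $\epsilon:\bar V\to\Sigma$ that kills every $w_k$, and $\epsilon(\bar v_1)\ne0$ by Lemma \ref{lem:Mackey}.
If $c_{j,k}$ is the coefficient of $x^k$ in $f_j(\rho_x\times\Sigma)$, we obtain $c_{1,k}\epsilon(\bar v_1)=c_{2,k}\epsilon(\bar v_2)$ for all $k$.
The lemma follows.
\end{proof}

From now on, let $\pi$ and $\Lambda$ be as in Theorem \ref{thm:main}.
By Theorem \ref{thm:mir} and Cor.~\ref{Cor:exist}, $h$ is even, and twisting by $\chi^{-1}$ changes neither $\cf_\pi$ nor $\cf_{\pi^-}$.
For a partition $\lambda$, put $\lambda'=(\lambda_2,\ldots,\lambda_m)$.

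\begin{prop}\label{prop:uniq}
Suppose that $|\lambda|=\delta(\pi)$ and $\pi(\lambda)\ne0$.
Then $|\lambda'|\ge\delta(\pi^-)$.
If equality holds, then $\ell(\lambda')\le m-h/2$ and $\pi^-(\lambda')\ne0$.
If in addition $\dim\pi^-(\lambda')=1$, then $\dim\pi(\lambda)=1$.
\end{prop}
\begin{proof}
Since $\K(\lambda)\cap H=\K^{m,m-1}(\lambda')$, Lemma \ref{lem:emb} embeds $\pi(\lambda)$ in
\begin{align*}
\Nc=(\pi^-\times\Pi_{h-1})^{m,m-1}(\lambda').
\end{align*}
The first two assertions follow from Prop.~\ref{prop:ind}.
If $\lambda=0$, the last one is Prop.~\ref{prop:ind} ii) with $l=0$ and $\tau=\pi$.
So assume that $\lambda_1>0$.

By Prop.~\ref{prop:ind} i), only the component $\tf$ of the representations
\begin{align*}
\tau=\rho_{x_1}\times\cdots\times\rho_{x_{h/2}}\times\rho_{y_1}\chi\times\cdots\times\rho_{y_{h/2-1}}\chi
\end{align*}
contributes to $\Nc$.
Its center $\mathcal A$ is the ring of Laurent polynomials symmetric in the $x_i$ and in the $y_j$.
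The map $\Zf(H)\to\mathcal A$, $f\mapsto f(\pi^-\times\tau)$, is surjective, because its image contains all power sums of the $x_i^{\pm1}$ and of the $y_j^{\pm1}$.
The $\mathcal A$-module $\Nc$ is finitely generated, and it is torsion-free by Lemma \ref{lem:emb}.
By (\ref{eq:fibre}) and Prop.~\ref{prop:ind} ii), it has rank one.
Each of its nonzero vectors has nonzero image in $\pi^-\times\tau$ for $\tau$ in a dense open set.

Let $v_1,v_2\in\pi(\lambda)$ be nonzero.
There are $f_1,f_2\in\Zf(H)$, nonzero in $\mathcal A$, with $f_1v_1=f_2v_2$.
Fix all variables except $x_1$ in general position.
For almost all $x_1$ we have $\pi^-\times\tau\simeq\rho_{x_1}\times\Sigma$, with $\Sigma$ irreducible of conductor $(m-1)e+|\lambda'|$.
Lemma \ref{lem:rigid}, with $\Vp^d=\diag(1_m,t_\lambda)$, shows that the rational function $f_1/f_2$ does not depend on $x_1$.

If $h\ge4$, apply the same lemma to $\pi\chi^{-1}$, to the vectors $\pi(z)v_j$, and to $d^\flat$ with its first $n-1$ entries reordered.
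This is legitimate by Lemma \ref{lem:two}, since $z\in H$, $|d^\flat|=\cf_{\pi\chi^{-1}}$, $d^\flat_n=\lambda_1>0$, and $\lambda'$ has a zero entry.
Here $(\pi^-\times\tau)\chi^{-1}\simeq\rho_{y_1}\times\Sigma$, with $\Sigma$ of conductor $me+|\lambda'|$, as required.
So $f_1/f_2$ does not depend on $y_1$ either.

By symmetry, $f_1/f_2$ is constant.
As $\Nc$ is torsion-free, $v_1$ and $v_2$ are proportional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use induction on $m$, the case $m=0$ being trivial.
By Theorem \ref{thm:mir}, $\Lambda$ is nonzero on $V_h=\Ec_h(\pi^-)$.
Put $\mu=\lambda_{\pi^-}$.
By the induction hypothesis, $\mu$ is a partition of $\delta(\pi^-)$, and the functional $\Lambda_{\pi^-}$ of Prop.~\ref{prop:lift} is nonzero on the line $\pi^-(\mu)$.
Prop.~\ref{prop:lift} ii) gives $v\in V^{m,m-1}(\mu)$ with $\Lambda(v)\ne0$.

For large $j$, this $v$ is fixed by $R((j,\mu))$.
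By Lemma \ref{lem:key} and Prop.~\ref{prop:low}, $\Lambda$ is nonzero on $\pi(\lambda)$ for a partition $\lambda\subset(j,\mu)$ of $\delta(\pi)$.
Now $\lambda'\subset\mu$, whereas $|\lambda'|\ge|\mu|$ by Prop.~\ref{prop:uniq}.
Hence $\lambda'=\mu$ and $\lambda_1=\delta(\pi)-\delta(\pi^-)$, that is, $\lambda=\lambda_\pi$.
This proves i), and iii) follows from Prop.~\ref{prop:uniq}.

For ii), suppose that $\pi(\lambda)\ne0$.
Then $|\lambda|\ge\delta(\pi)$ by Prop.~\ref{prop:GJ} i).
If $|\lambda|=\delta(\pi)$, then $\lambda_1\le\delta(\pi)-\delta(\pi^-)$ by Prop.~\ref{prop:uniq}.
In the case of equality, $\pi^-(\lambda')\ne0$, and the induction hypothesis applies to $\lambda'$.
\end{proof}

\begin{prop}\label{prop:Ok}
Let $\pi$ be generic and $m\ge2$.
Let $\K^\circ$ be the group obtained from (\ref{eq:shape}) by replacing $\p^{l-e}$ with $\p^l$.
Then the $\Omega$-eigenspace of $\K^\circ$ in $\pi$ has dimension at least $e+1$.
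\end{prop}
\begin{proof}
Put $\K'=\K^{m,m-1}(0)$ and $g=\diag(1_m,\Vp^{-1}1_{m-1})\in H$.
For $0\le i\le e$, the vector $\pi(g^i)\Jb_\pi$ is fixed by $U_n(\oo)$ and by ${}^tU_n(\p^l)$.
These two groups are normalized by $\K'$, and together with $\K'$ and the scalars $\oo^\times$ they generate $\K^\circ$.
So the projection $v_i$ of this vector to $V^{m,m-1}(0)$ is an $\Omega$-eigenvector of $\K^\circ$.

Let $\tau$ be as in the proof of Prop.~\ref{prop:uniq}, where now $h=n$.
For $\tau$ in general position there is an $H$-map $V\to\tau$ that is nonzero at $\Jb_\pi$.
The line $\tau^{m,m-1}(0)$ is spanned by a function supported on the product of the $(m,m-1)$-parabolic subgroup and $\K'$.
Evaluate at $1$ and use the Iwahori factorization of $\K'$.
This shows that the image of $v_i$ is $(c\,y_1\cdots y_{m-1})^{-i}$ times that of $\Jb_\pi$, with a constant $c\ne0$.
Varying $\tau$, we see that the $v_i$ are linearly independent.
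\end{proof}

\section{Zeta integrals}\label{sec:ZI}
We prove Theorem \ref{thm:zeta}.
Abbreviate $\Jb=\Jb_\pi$, $\lambda=\lambda_\pi$ and $c=\cf_\pi$.
Let $\Vp^d=\diag(1_m,t)$, so that $|d|=c$.

\begin{proof}[Proof of i)]
Since $\Jb$ is fixed by $u(\Oc_m)$, we have $\Jb(\ac g)=0$ unless $g\in\Oc_m$.
The representatives (\ref{eq:reps}) with $o(\det\gamma)=k$ are the matrices $u(B)\ac g$, with $g\in(\Oc_m\cap G_m)/K_m$, $o(\det g)=k$ and $B\in\Oc_m/g\Oc_m$.
Hence
\begin{align*}
(T_k\Jb)(1_n)=q^{k/2}\sum_{o(\det g)=k}\Jb(\ac g),
\end{align*}
and i) is Prop.~\ref{prop:GJ} ii) evaluated at $1_n$.
\end{proof}

\begin{proof}[Proof of ii)]
Compare the coefficients of $X^c$ in (\ref{eq:FE}) for $\vp=\Ch_{M(d)}$, using (\ref{eq:FT}).
Applying both sides to $\Jb$ and evaluating at $1_n$, we get
\begin{align*}
q^{-mc}\int_{K_n}\psi(\tr(Dt^{-1}))\,\Jb(\Vp^dk^{-1})\dr k=\ep_\pi\vol(K(d)),\qquad k=\begin{bmatrix}A&B\\C&D\end{bmatrix}.
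\end{align*}
For $y\in\Oc_m$, the substitution $k\mapsto ku(y)$ multiplies the integrand by $\psi(\tr(t^{-1}(C-1)y))$.
So only the set $C\in1+t\Oc_m$ contributes, and its volume is $q^{mc}\vol(K(d))$.
On this set $C\in K_m$, and the substitution with $y=-C^{-1}D$ reduces us to $D=0$.
Then $k^{-1}\in\left[\begin{smallmatrix}&1_m\\1_m&\end{smallmatrix}\right]K(d)$, and the integrand is $\Jb\left(\left[\begin{smallmatrix}&1_m\\t&\end{smallmatrix}\right]\right)$.
This value is therefore $\ep_\pi$.

Let $\Jb^*(g)$ be the left side of the second formula.
By the properties of (\ref{eq:iota}), it is a Shalika form of $\pi^\vee$ for $\chi^{-1}$.
The automorphism $k\mapsto\Vp^d\,{}^tk^{-1}\Vp^{-d}$ preserves $\K(\lambda)$ and inverts $\Omega$, so $\Jb^*\in\pi^\vee(\lambda)$.
The same construction gives $\pi(\mu)\simeq\pi^\vee(\mu)$ for every $\mu$, whence $\lambda_{\pi^\vee}=\lambda$ by Theorem \ref{thm:main}.
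Finally $\Jb^*(1_n)=\Jb\left(\left[\begin{smallmatrix}&1_m\\-t&\end{smallmatrix}\right]\right)=\ep_\pi$, because $\diag(-1_m,1_m)$ fixes $\Jb$.
Thus $\Jb^*=\ep_\pi\Jb_{\pi^\vee}$.
\end{proof}

\begin{proof}[Proof of iii)]
By Lemma \ref{lem:key} and Theorem \ref{thm:main} ii), $\Jb(\ac g)\ne0$ implies $gL_0+L_\lambda=L_0$.
This is the stated condition on the last $r$ rows.

Consider the lattices $N\subset L_0$ with $N+L_\lambda=L_0$ and $L_0/N$ of type $\kappa$.
For each of them, $L_0\to L_0/N\oplus L_0/L_\lambda$ is surjective.
By (\ref{eq:cover}), they form one orbit under $K(L_0,L_\lambda)$.
For $D$ in this group, $\diag(1_m,D)\in\K(\lambda)$, so $\Jb(\ac D\ac g)=\Jb(\ac g)$.
Thus $\Jb(\ac g)$ takes a single value $\Jb_\kappa$ on these lattices $gL_0$.
Counting surjections onto a module of type $\kappa$, and dividing by the order of its automorphism group \cite[Ch.~II]{Mac}, we find that their number is
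\begin{align*}
N_\kappa=\frac{q^{m|\kappa|}\prod_{i=0}^{\ell(\kappa)-1}(1-q^{i+r-m})}{q^{|\kappa|+2\mathrm n(\kappa)}\,b_\kappa(q^{-1})},
\end{align*}
where $Q_\kappa=b_\kappa P_\kappa$ in the notation of \cite{Mac}.

The double coset $K(d)\diag(\Vp^\kappa,1_m)K(d)$ is normalized by $\K(\lambda)$, so its Hecke operator preserves the line $\pi(\lambda)$.
It follows that
\begin{align*}
\sum_{g\in K_m\Vp^\kappa K_m/K_m}\Jb(\ac g_0\ac g)=N_\kappa\Jb_\kappa\cdot\Jb(\ac g_0)\qquad(g_0\in\Oc_m\cap G_m).
\end{align*}
Hence $K_m\Vp^\kappa K_m\mapsto N_\kappa\Jb_\kappa$ is a character of the Hecke algebra of $\Oc_m\cap G_m$.
By \cite[Ch.~V]{Mac}, this algebra is a quotient of the ring of symmetric functions.
The double coset of $\Vp^\kappa$ corresponds to $q^{-\mathrm n(\kappa)}P_\kappa(\,\cdot\,;q^{-1})$, and the sum of the double cosets with $|\kappa|=k$ to the complete symmetric function of degree $k$.
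The complete symmetric functions generate the ring, so by i) our character is the evaluation at $(q^{-1/2}\alpha_i)_i$.
Therefore
\begin{align*}
N_\kappa\Jb_\kappa=q^{-\mathrm n(\kappa)-|\kappa|/2}P_\kappa(\alpha_1,\alpha_2,\ldots;q^{-1}),
\end{align*}
which is the formula in iii).
\end{proof}

\end{document}
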